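\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rad}{\mathsf{R}_n}
\newcommand{\da}{\delta_{\mathrm a}}
\newcommand{\ds}{\delta_{\mathrm s}}

\title{A short proof of the optimal black-box rate\\ in the partial linear model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the outcome function of a partial linear model is fitted by a black-box class with approximation error $\da$ and stochastic error $\ds$, and that the treatment regression is unrestricted. Gu et al.\ (2026) proved that the minimax rate for the linear coefficient is $n^{-1/2}+\da+\ds^2$ and that their SADE estimator attains it. We give a short proof of both statements. The upper bound follows from one inequality, used twice. That inequality needs no concentration result beyond bounded differences, because the second-order terms only have to be controlled to root-$n$ accuracy. The lower bound follows from one test between two hypotheses, which reduces to tossing a coin and gives all three terms at once. The estimator and the assumptions are unchanged, and the probability of failure is smaller. The upper-bound argument also covers general linear functionals.
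\end{abstract}

\noindent\textbf{Keywords:} balancing weights, black-box model, bounded differences, partial linear model, structure-agnostic optimality.

\section{Introduction}

Flexible learners are now the usual way to fit nuisance functions, so it matters how much of their error reaches the parameter of interest. Double machine learning \citep{dml} passes on the product of two nuisance errors. If one nuisance cannot be learned, the product is as large as the whole error of the other. \citet{sade} found that this loss is avoidable: with suitable balancing weights, the stochastic error of an arbitrary bounded learner enters only through its square. They also proved that the resulting rate is optimal. We ask:
\begin{quote}
\it How little probability theory is needed to prove this theorem?
\end{quote}
Three textbook inequalities suffice for the upper bound, and the Cauchy--Schwarz inequality suffices for the lower bound.

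\subsection{Partial linear model with a black-box class}

We observe two independent samples $\D_1=\{D_i\}_{i=1}^n$ and $\D_2=\{D_i\}_{i=n+1}^{2n}$ of i.i.d.\ copies of $D=(X,T,Y)$, where
\begin{equation}\label{eq:model}
Y=\beta_0T+\mu_0(X)+\varepsilon,\quad \E[\varepsilon\mid X,T]=0,
\qquad T=\pi_0(X)+u,\quad \E[u\mid X]=0 .
\end{equation}
The target is $\beta_0$. A class $\G$ is available for fitting $\mu_0$, and none for $\pi_0$. All we know about $\G$ is its distance $\da$ from $\mu_0$ and the critical radius $\ds$ of its local Rademacher complexity. The theorem of \citet{sade} says that the best possible accuracy is
\begin{equation}\label{eq:rate}
n^{-1/2}+\da+\ds^2 .
\end{equation}

\subsection{The existing proof pipeline}

The original upper bound takes two fast-rate results as inputs. One is the least squares bound $\|\hat g-\mu_0\|_2\lesssim\da+\ds$. The other is a multiplier-process bound at level $\ds^2$. The failure probability accordingly contains a term $\exp(-n\ds^2)$. Results of this kind are customarily derived from Talagrand's concentration inequality on localized subclasses \citep{bbm}.

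The original lower bound passes through sparse linear regression. It requires a dictionary, a minimax bound for the sparse model, a bound on the local Rademacher complexity of that model, and a separate argument for budgets outside the range that the model covers.

\subsection{New observations and main messages}

\emph{Fast-rate concentration is unnecessary.} The rate \eqref{eq:rate} already contains $n^{-1/2}$ and the first power of $\da$. At confidence level $1-e^{-t}$, it is therefore enough to show
\begin{equation}\label{eq:weak}
\|\hat g-\mu_0\|_2^2\lesssim\da+\ds^2+\sqrt{t/n},
\qquad\text{imbalance of the weights}\lesssim\ds^2+\sqrt{t/n}.
\end{equation}
The first bound is poor as a regression guarantee, but it loses nothing for $\beta_0$. Fluctuations of size $\sqrt{t/n}$ are what the bounded differences inequality controls. Both bounds in \eqref{eq:weak} then become cases of one lemma, whose proof is one integral and one application of that inequality.

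\emph{One coin gives the whole lower bound.} Any class of functions bounded by $\ds^2$ fits the stochastic budget $\ds$. So $\mu_0$ may be an arbitrary sign pattern with amplitude of order $\da+\ds^2$. If $\pi_0$ carries the same pattern, the data amount to $2n$ tosses of a coin whose bias is $\beta_0$ plus an unknown shift of that order. No dictionary, complexity calculation or division into regimes is needed.

\subsection{Organization}

Section~\ref{sec:upper} states the oracle inequality for SADE, and Section~\ref{sec:opt} states the minimax theorem. Section~\ref{sec:general} treats linear functionals. The complete proof of \eqref{eq:rate} is in Appendices~\ref{app:lemma}--\ref{app:minimax}. Appendix~\ref{app:further} proves two further results of \citet{sade} by the same means, and neither is needed for \eqref{eq:rate}.

\medskip\noindent\textbf{Notations.}
$P_n$ and $P_n'$ denote averages over $\D_1$ and $\D_2$. For a vector $a\in\mathbb R^n$, $P_n(af)=n^{-1}\sum_{i\le n}a_if(D_i)$. The expectation over a new observation, with fitted functions held fixed, is $P$, and $\|f\|^2=Pf^2$. We write $x\lesssim y$ if $x\le Cy$ with $C$ bounded by a fixed polynomial in the constant $B$ below. With independent uniform signs $\sigma_i$, let
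\[
\Rad(r;\F)=\E\sup_{f\in\F,\ \|f\|\le r}\Big|\frac1n\sum_{i=1}^n\sigma_if(D_i)\Big|,
\qquad \partial\G=\{g-g':g,g'\in\G\}.
\]
As usual, suprema and selected minimizers are taken to be measurable. This is no restriction for countable classes.

\subsection{Related works}

The estimator, the minimax framework and the results proved here are due to \citet{sade}. So are the comparison with oracle weights and the three-term error decomposition, which we keep. The estimator belongs to the literature on balancing weights; see \citet{hw}. Two later papers treat the harder problem in which $\pi_0$ is also learnable. \citet{tame} extends the upper bound, starting from the same two fast-rate inputs, and takes a sparse linear class for the lower bound. \citet{hs} obtain the sharp two-learner lower bound from four mixture experiments built on orthogonal codes. We do not reprove those results. Our comparisons refer to the arguments as laid out in the main texts of these three papers.

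The devices we use are known. Dividing an empirical process by a truncated squared norm is standard \citep{bbm}, and our integral is a continuous form of the accompanying peeling step. Processes with a negative quadratic offset were studied by \citet{lrs}. \citet{bm} observe that Talagrand's inequality often serves only to improve the dependence on the confidence level. Our point is that here it can be dropped with no loss in that dependence.

Random signs on a fine partition are a classical source of impossibility results \citep{rr}, and related mixtures underlie the bounds of \citet{bkw}. Appendix~A of \citet{sade} names sup-norm balls among the hard classes for a two-learner bound containing the factor $\da+\ds^2$, so the use of such a class should be credited to them. What we add is the reduction of all of \eqref{eq:rate} to a single coin.

\section{Upper bound for partial linear model}\label{sec:upper}

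\begin{condition}\label{cond:plm}
For some $B\ge1$, each of $|\varepsilon|$, $|u|$, $|\beta_0|$, $\|\mu_0\|_\infty$, $\|\pi_0\|_\infty$ and $\sup_{g\in\G}\|g\|_\infty$ is at most $B$, and $\E u^2\ge1/B$.
\end{condition}

Let $\da,\ds\ge0$ be any numbers such that
\begin{equation}\label{eq:budgets}
\inf_{g\in\G}\|g-\mu_0\|\le\da,
\qquad \Rad(r;\partial\G)\le B\ds r\quad\text{for all }r>\ds .
\end{equation}
The two errors defined by \citet{sade} satisfy \eqref{eq:budgets}. Their convention $\ds\ge\sqrt{\log(n)/n}$ will not be needed.

\subsection{The SADE estimator}

The first stage $(\hat\beta,\hat g)$ minimizes $P_n'(Y-\beta T-g)^2$ over $|\beta|\le B$ and $g\in\G$. Next, fix $\lambda\ge0$, $M>0$ and a function $\hat v$ computed from $\D_2$. The weights $\hat a$ minimize over $[-M,M]^n$ the criterion
\[
J(a)=\lambda P_n\{(\hat v\vee0)a^2\}
+\sup_{\beta\in\mathbb R,\ f\in\partial\G}
\Big\{\big|P_n\{(\beta T+f)a\}-\beta\big|-P_nf^2\Big\}.
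\]
Thus $J(a)=\infty$ unless $P_n(aT)=1$. When $P_n(aT)=1$, the supremum equals the \emph{imbalance}
\[
I(a)=\sup_{f\in\partial\G}\big\{|P_n(af)|-P_nf^2\big\}.
\]
The weights depend only on $\D_2$ and $(X_i,T_i)_{i\le n}$. If $J\equiv\infty$, any point of the cube may be used. The estimator is
\[
\hat\theta=P_n\{\hat a(Y-\hat g)\}.
\]
We allow every minimization in this paper to be inexact by $n^{-1/2}$, so exact minimizers need not exist.

\subsection{The rationale and the error bound}

The two stages call for the same inequality. For a bounded multiplier $\xi$, Lemma~\ref{lem:key} in Appendix~\ref{app:lemma} gives, uniformly in $f$,
\begin{equation}\label{eq:idea}
P_n(\xi f-f^2)\le P(\xi f)-\tfrac12\|f\|^2+C\big(\ds^2+\sqrt{t/n}\big).
\end{equation}
Take $\xi$ to be twice the residual of a good approximation to $\mu_0$. The left side is then nonnegative at the least squares fit, and \eqref{eq:idea} bounds the squared error of that fit. Take $\xi$ proportional to $u$ instead. Then $P(\xi f)=0$, and \eqref{eq:idea} bounds the imbalance of weights proportional to $u$. These two bounds yield the following theorem.

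\begin{theorem}\label{thm:upper}
Assume Condition~\ref{cond:plm} and \eqref{eq:budgets}. Let $\|\hat v\|_\infty\le B$ and $M\ge2B^2$. For all $n\ge1$ and $t\ge1$, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:upper}
|\hat\theta-\beta_0|\lesssim M\big(\sqrt{t/n}+\da\big)+\ds^2+\lambda .
\end{equation}
\end{theorem}

This contains the oracle inequality in Section~2.2 of \citet{sade}. There, \eqref{eq:upper} is asserted with probability $1-3e^{-t}-2\exp(-n\ds^2)$, which is vacuous for $t<1$.

\begin{remark}[Scope]
The separate asymptotic normality theorem of \citet{sade} needs a remainder of order $o_P(n^{-1/2})$. The bounds \eqref{eq:weak} do not supply one, and we do not reprove that theorem.
\end{remark}

\section{Structure-agnostic optimality}\label{sec:opt}

We use the minimax risk of \citet{sade}. Let $X$ be uniform on $[0,1]^d$, and let $\mathcal T$ be the set of measurable functions bounded by $3$. Call $\F\subseteq\mathcal T$ \emph{admissible} for $(\da,\ds)$ if some $\G\subseteq\mathcal T$ satisfies
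\[
\sup_{f\in\F}\inf_{g\in\G}\|f-g\|\le\da,
\qquad \Rad(r;\partial\G)\le3\ds r\quad\text{for all positive }r\ge\ds .
\]
Let $\mathcal P(\F)$ consist of the laws \eqref{eq:model} with $\mu_0\in\F$, $\pi_0\in\mathcal T$ and $|\beta_0|\vee|T|\vee|Y|\le3$, for which $\E[u^2\mid X]$ is a constant in $[1/3,3]$. Define
\[
\mathfrak r_n(\F)=\inf_{\hat\theta}\sup_{P\in\mathcal P(\F)}\E_{P^{2n}}|\hat\theta-\beta_0(P)|,
\qquad
\mathfrak m(n,\da,\ds)=\sup_{\F\text{ admissible}}\mathfrak r_n(\F).
\]

\begin{theorem}\label{thm:minimax}
There is an absolute constant $C$ such that, for all $n,d\ge1$ and $\da,\ds\in[0,1]$,
\[
\tfrac1{20}\big(n^{-1/2}+\da+\ds^2\big)\le\mathfrak m(n,\da,\ds)\le C\big(n^{-1/2}+\da+\ds^2\big).
\]
\end{theorem}

\citet{sade} derive their lower bound from the hardness of a sparse linear class. Our proof bypasses that fact. It is of independent interest, so we also recover it, with $1/116$ in place of their $1/211$.

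\begin{proposition}\label{prop:sparse}
Let $\da\in[0,1]$, $n\ge18$, $p\ge n^3$ and $1\le s\le p$, with $s\{\log(p/s)+1\}\le n$. There are $p$ orthonormal functions on $[0,1]^d$ with the following property. If $\G$ is the set of their $s$-sparse linear combinations lying in $\mathcal T$, and $\F$ is the set of $f\in\mathcal T$ within $L_2$ distance $\da$ of some $g\in\G$, then
\[
\mathfrak r_n(\F)\ge\frac1{116}\Big\{n^{-1/2}+\da+\frac{s\log(p/s)}n\Big\}.
\]
\end{proposition}

\section{Extension to linear functionals}\label{sec:general}

Now let $Y=m_0(Z)+\varepsilon$ with $\E[\varepsilon\mid Z]=0$. Suppose $m_0$ and the class $\G$ lie in a closed subspace $\mathcal M$ of $L_2$. Write $\psi_m=\psi(m,Z)$ and $\theta(m)=P\psi_m$. The target is $\theta(m_0)$.

\begin{condition}\label{cond:gen}
For some $B\ge1$, the following hold.
\begin{itemize}
\item[(1)] $\theta$ is linear on $\mathcal M$, and $\|\psi_m\|\le B\|m\|$. Hence $\theta(m)=P(b_0m)$ for some $b_0\in\mathcal M$.
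\item[(2)] $|m_0|$, $|b_0|$ and $|\varepsilon|$ are at most $B$, and so are $|g|$ and $|\psi_g|$ for $g\in\G$.
\item[(3)] $|\psi_f|\le2B$ for $f\in\partial\G$.
\end{itemize}
\end{condition}

Item (3) is not listed by \citet{sade}. It follows from (2) whenever $\psi$ is linear in its first argument, as for the average treatment effect. We state it because we do not assume that linearity.

Let \eqref{eq:budgets} hold with $m_0$ in place of $\mu_0$, and let its complexity bound hold also for $\{\psi_f:f\in\partial\G\}$. In this setting $\hat g$ minimizes $P_n'(Y-g)^2$ over $\G$, and $\hat a$ minimizes $\lambda P_na^2+I_\psi(a)$ over $[-M,M]^n$, where
\[
I_\psi(a)=\sup_{f\in\partial\G}\big\{|P_n(\psi_f-af)|-P_nf^2\big\}.
\]
The SADE estimator is $\hat\theta=P_n\{\psi_{\hat g}+\hat a(Y-\hat g)\}$.

\begin{theorem}\label{thm:general}
In this setting, assume Condition~\ref{cond:gen} and $M\ge B$. For all $n\ge1$ and $t\ge1$, with probability at least $1-e^{-t}$,
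\[
|\hat\theta-\theta(m_0)|\lesssim M\big(\sqrt{t/n}+\da\big)+\ds^2+\lambda .
\]
\end{theorem}

\appendix
\bigskip
\noindent{\LARGE\bf Appendix}

\section{The offset inequality}\label{app:lemma}

The only outside results we use are the following three.
\begin{itemize}
\item \emph{Bounded differences} \citep{mcd}. Let $V$ be a function of $n$ independent variables that changes by at most $c$ when one of them changes. Then $V\le\E V+c\sqrt{nt/2}$ with probability at least $1-e^{-t}$. Hoeffding's inequality is the special case of an average of variables in $[-K,K]$, where the deviation is $K\sqrt{2t/n}$.
\item \emph{Symmetrization} \citep[Lemma 2.3.1]{vw}. For a bounded class of functions $\ell$,
\[
\E\sup_\ell|(P_n-P)\ell|\le2\,\E\sup_\ell\Big|\frac1n\sum_i\sigma_i\ell(D_i)\Big|.
\]
\item \emph{Contraction} \citep[Theorem 4.12]{lt}. If $A\subseteq[-K,K]^n$, and each $\varphi_i$ is $L$-Lipschitz on $[-K,K]$ with $\varphi_i(0)=0$, then
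\[
\E\sup_{z\in A}\Big|\sum_i\sigma_i\varphi_i(z_i)\Big|\le2L\,\E\sup_{z\in A}\Big|\sum_i\sigma_iz_i\Big|.
\]
\end{itemize}
The functions $\phi_f$ in the next lemma are zero except in the proof of Theorem~\ref{thm:general}.

\begin{lemma}\label{lem:key}
Let $K\ge1$, $t>0$ and $\gamma>0$ with $\gamma^2\ge\sqrt{t/n}$. Let $\xi$, the members $f$ of a class $\F$, and associated functions $\phi_f$ be functions of $D$ bounded in absolute value by $K$. Suppose that for all $r\ge\gamma$,
\[
\Rad(r;\F)\le K\gamma r,
\qquad \E\sup_{\|f\|\le r}\Big|\frac1n\sum_i\sigma_i\phi_f(D_i)\Big|\le K\gamma r .
\]
Then, with probability at least $1-e^{-t}$, every $f\in\F$ satisfies
\[
P_n(\phi_f+\xi f-f^2)\le P(\phi_f+\xi f)-\tfrac12\|f\|^2+1800K^4\gamma^2 .
\]
\end{lemma}

\begin{proof}
Put $\ell_f=\phi_f+\xi f-f^2$ and $S(r)=\sup_{\|f\|\le r}|(P_n-P)\ell_f|$. The map $z\mapsto\xi z-z^2$ is $3K$-Lipschitz on $[-K,K]$ and vanishes at $0$. Symmetrization and contraction therefore give $\E S(r)\le14K^2\gamma r$ for $r\ge\gamma$.

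Let $r_0=60K^2\gamma$. Since $x^{-2}=\int_x^\infty2r^{-3}\,dr$,
\[
V:=\sup_{f\in\F}\frac{|(P_n-P)\ell_f|}{(\|f\|\vee r_0)^2}\le\int_{r_0}^\infty\frac{2S(r)}{r^3}\,dr,
\qquad\text{so}\qquad \E V\le\frac{28K^2\gamma}{r_0}=\frac7{15}.
\]
As $|\ell_f|\le3K^2$, changing one observation changes $V$ by at most $6K^2/(nr_0^2)$. Hence, with probability at least $1-e^{-t}$,
\[
V\le\frac7{15}+\frac{6K^2\sqrt{t/n}}{r_0^2}\le\frac7{15}+\frac1{600}<\frac12 .
\]
On this event, $P_n\ell_f\le P\ell_f+\frac12\|f\|^2+\frac12r_0^2$ for every $f$. This is the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

Put $\tau=\sqrt{t/n}$ and $\gamma=(\ds^2+\tau)^{1/2}$. Since $|T|\le2B$, we always have $|\hat\theta-\beta_0|\le6B^2M$. This proves \eqref{eq:upper} if $\tau>1/(6B^3)$, so assume $\tau\le1/(6B^3)$.

Fix $\tilde g\in\G$ such that $\Delta=\mu_0-\tilde g$ has $\|\Delta\|\le\da+\tau$, and put $\hat f=\hat g-\tilde g$. We work on the intersection of seven events, each of probability at least $1-e^{-t}$. Replacing $t$ by $3t$ at the end gives the stated probability, because $7e^{-3t}\le e^{-t}$.

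We apply Lemma~\ref{lem:key} to the class $\mathcal H=\{bT+f:|b|\le2B,\ f\in\partial\G\}$, which contains $\partial\G$. Write $h=bT+f$ as $bu+(b\pi_0+f)$. The two parts are orthogonal, so
\begin{equation}\label{eq:ident}
|b|\le B^{1/2}\|h\|,\qquad \|f\|\le\|h\|+2B|b|\le3B^{3/2}\|h\| .
\end{equation}
For $r\ge\gamma$, using $\gamma>\ds$ and $\gamma\ge n^{-1/2}$, it follows that
\[
\Rad(r;\mathcal H)\le2B^{3/2}rn^{-1/2}+\Rad(3B^{3/2}r;\partial\G)\le5B^{5/2}\gamma r .
\]
Also $|h|\le6B^2$. Thus the lemma applies with $K=6B^3$ to both multipliers below.

\medskip\noindent\emph{Step 1: the fit.}
Let $\hat h=(\hat\beta-\beta_0)T+\hat f$ and $\xi=2(\varepsilon+\Delta)$. Comparing the empirical risks of $(\hat\beta,\hat g)$ and $(\beta_0,\tilde g)$ gives $P_n'(\xi\hat h-\hat h^2)\ge-\tau$. Moreover, $P(\xi\hat h)=2P(\Delta\hat h)\le12B^2\|\Delta\|$. Lemma~\ref{lem:key} on $\D_2$ and \eqref{eq:ident} now give
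\begin{equation}\label{eq:fit}
\|\hat f\|^2\lesssim\|\hat h\|^2\lesssim\da+\gamma^2 .
\end{equation}

\noindent\emph{Step 2: the weights.}
We have $P(uT)=Pu^2\ge1/B$ and $|uT|\le2B^2$. By Hoeffding's inequality,
\[
P_n(uT)\ge1/B-2\sqrt2B^2\tau\ge1/(2B).
\]
So the weights $\bar a_i=u_i/P_n(uT)$ satisfy $|\bar a_i|\le2B^2\le M$ and $P_n(\bar aT)=1$. Apply Lemma~\ref{lem:key} on $\D_1$ with $\xi=2Bu$. For $f\in\partial\G$ we have $P(\xi f)=0$ and $-f\in\partial\G$. Therefore
\[
I(\bar a)\le\sup_{f\in\partial\G}\big\{2B|P_n(uf)|-P_nf^2\big\}\lesssim\gamma^2 .
\]
Since $J(\hat a)\le J(\bar a)+\tau\le4B^5\lambda+I(\bar a)+\tau<\infty$, we conclude that
\begin{equation}\label{eq:bal}
P_n(\hat aT)=1,\qquad I(\hat a)\lesssim\lambda+\gamma^2 .
\end{equation}

\noindent\emph{Step 3: the error.}
By the model and \eqref{eq:bal}, $\hat\theta-\beta_0=P_n(\hat a\varepsilon)+P_n(\hat a\Delta)-P_n(\hat a\hat f)$. The definition of $I$ then gives
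\begin{equation}\label{eq:dec}
|\hat\theta-\beta_0|\le|P_n(\hat a\varepsilon)|+MP_n|\Delta|+P_n\hat f^2+I(\hat a).
\end{equation}
Given $\D_2$ and $(X_i,T_i)_{i\le n}$, the variables $\hat a_i\varepsilon_i$ are independent, centered and bounded by $MB$. Given $\D_2$, the function $\hat f$ is fixed. Hoeffding's inequality, used four times (twice for the absolute value), yields
\begin{equation}\label{eq:hoef}
|P_n(\hat a\varepsilon)|\lesssim M\tau,\qquad
P_n|\Delta|\lesssim\da+\tau,\qquad
P_n\hat f^2\lesssim\|\hat f\|^2+\tau .
\end{equation}
Substituting \eqref{eq:fit}, \eqref{eq:bal} and \eqref{eq:hoef} into \eqref{eq:dec} proves \eqref{eq:upper}. \qed

\section{Proof of Theorem~\ref{thm:minimax}}\label{app:minimax}

\subsection{Upper bound}

Let $\F$ be admissible, with associated class $\G$. Replacing $\G$ by a countable $L_2$-dense subset preserves both budgets. Every law in $\mathcal P(\F)$ satisfies Condition~\ref{cond:plm} and \eqref{eq:budgets} with $B=6$. Apply Theorem~\ref{thm:upper} with $M=72$, $\lambda=0$ and $\hat v\equiv1$, and integrate the tail bound over $t\ge1$.

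\subsection{Lower bound}\label{app:coin}

\noindent\emph{The class.}
Let $\mathcal S$ be the set of functions $\zeta:[0,1]^d\to\{-1,1\}$ that, for some $m$, are constant on each of the $m$ equal slabs obtained by dividing the first coordinate. Put
\[
w=(\da+\ds^2)/4\le1/2,\qquad \F=w\mathcal S,\qquad \G=(\ds^2/4)\mathcal S .
\]
Each member of $\F$ is within $\da/4$ of $\G$. Each member of $\partial\G$ is bounded by $\ds^2/2$, so $\Rad(r;\partial\G)\le\ds^2/2\le3\ds r$ for $r\ge\ds$. Hence $\F$ is admissible.

\medskip\noindent\emph{The laws.}
Given a sign function $\zeta$ and numbers with $0\le\kappa\le1/2$ and $|\beta|+|\omega|\le1$, let $T,Y\in\{-1,1\}$ satisfy
\[
\E[T\mid X]=\kappa\zeta(X),\qquad \E[Y\mid X,T]=\beta T-\omega\zeta(X).
\]
This is model \eqref{eq:model} with $\beta_0=\beta$, $\mu_0=-\omega\zeta$ and $\E[u^2\mid X]=1-\kappa^2\ge3/4$. Let $Q$ be the law under which $T$ and $Y$ are independent uniform signs, independent of $X$. The density of our law with respect to $Q$ is
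\begin{equation}\label{eq:lr}
(1+\kappa\zeta T)\{1+Y(\beta T-\omega\zeta)\}
=1+(\beta-\kappa\omega)TY+\zeta(X)\{\kappa T+(\kappa\beta-\omega)Y\}.
\end{equation}

\noindent\emph{The test.}
Put $\eta=1/(4\sqrt n)$ and $\beta_*=\eta+w/2$. The two hypotheses have $\kappa=1/2$ and $(\beta,\omega)=\pm(\beta_*,w)$. Since $\beta_*+w\le1$, they define laws in $\mathcal P(\F)$ for every $\zeta\in\mathcal S$. For these laws $\beta-\kappa\omega=\pm\eta$.

Draw $\zeta$ with independent uniform signs on $m$ slabs. Let $L_\pm$ be the densities of the $2n$ observations with respect to $Q^{2n}$, averaged over $\zeta$. Let $A$ be the event that $X_1,\dots,X_{2n}$ lie in different slabs. On $A$, the values $\zeta(X_i)$ are independent uniform signs, so the last term of \eqref{eq:lr} averages out in each factor:
\[
L_\pm=q_\pm:=\prod_{i=1}^{2n}(1\pm\eta T_iY_i)\qquad\text{on }A .
\]
These are the likelihood ratios of a coin with bias $\pm\eta$. Their product is the constant $(1-\eta^2)^{2n}$, so the Cauchy--Schwarz inequality gives
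\[
\tfrac78\le(1-\eta^2)^{2n}=\big(\E_Q\sqrt{q_+q_-}\big)^2
\le\E_Q(q_+\wedge q_-)\,\E_Q(q_+\vee q_-)\le2\,\E_Q(q_+\wedge q_-).
\]
(This is Le Cam's inequality; see \citealp[Lemma 2.3]{tsy}.) Under $Q$, the event $A$ is independent of $(q_+,q_-)$. Any estimator has $|\hat\theta-\beta_*|+|\hat\theta+\beta_*|\ge2\beta_*$. Its worst-case risk is therefore at least
\[
\tfrac12\,\E_Q\big[L_+|\hat\theta-\beta_*|+L_-|\hat\theta+\beta_*|\big]
\ge\beta_*\,\E_Q\big[\mathbf 1_A\,(q_+\wedge q_-)\big]
\ge\frac7{16}\,\beta_*\Big\{1-\frac1m\binom{2n}2\Big\}.
\]
Let $m\to\infty$. Since $\beta_*\ge(n^{-1/2}+\da+\ds^2)/8$ and $7/128>1/20$, the proof is complete. \qed

\section{Proofs of the further results}\label{app:further}

\subsection{Proof of Theorem~\ref{thm:general}}

Define $\tau,\gamma,\tilde g,\Delta,\hat f$ as in Appendix~\ref{app:upper}, with $m_0$ in place of $\mu_0$. No restriction on $\tau$ is needed. If $\|f\|\le r$, then $\|\psi_f\|\le Br$. Hence Lemma~\ref{lem:key} applies to $\partial\G$ with $K=6B^2$, and with $\phi_f$ equal to $0$, $\psi_f$ or $-\psi_f$.

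Step 1 of Appendix~\ref{app:upper}, with $\hat h=\hat f$, gives \eqref{eq:fit}. For the weights, apply the lemma on $\D_1$ with each of the choices $(\phi_f,\xi)=\pm(\psi_f,-b_0)$. In both cases $P(\phi_f+\xi f)=0$. So the feasible weights $\bar a_i=b_0(Z_i)$ have $I_\psi(\bar a)\lesssim\gamma^2$, and consequently $I_\psi(\hat a)\lesssim\lambda+\gamma^2$.

Since $m_0=\hat g-\hat f+\Delta$ and $\theta$ is linear,
\[
\hat\theta-\theta(m_0)=P_n(\hat a\varepsilon)+P_n(\hat a\Delta)+P_n(\psi_{\hat f}-\hat a\hat f)
+(P_n-P)(\psi_{\hat g}-\psi_{\hat f})-\theta(\Delta).
\]
The third term is at most $P_n\hat f^2+I_\psi(\hat a)$ in absolute value. The first three terms are therefore controlled by \eqref{eq:hoef}, as before. The fourth is $\lesssim\tau$ in absolute value, by Hoeffding's inequality given $\D_2$. Finally, $|\theta(\Delta)|\le B(\da+\tau)$. We have used nine events, each of probability at least $1-e^{-t}$. Replacing $t$ by $4t$ completes the proof. \qed

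\subsection{Proof of Proposition~\ref{prop:sparse}}

We apply the standard second-moment method for sparse mixtures \citep{itv,cg} to the laws \eqref{eq:lr}. Mixtures over orthogonal functions also appear in \citet{hs}.

The hypotheses give $s\le n$, so $N=\lfloor p/s\rfloor\ge n^2$. Divide the cube into $s$ equal slabs. For $k\ge1$, let $\rho_{jk}$ be the $k$th Rademacher function of the first coordinate, rescaled to slab $j$ and set to zero elsewhere. The functions $\sqrt s\,\rho_{jk}$ are orthonormal. Choose $p$ of them, including all those with $k\le N$.

Since $\F\supseteq(\da/4)\mathcal S$, Appendix~\ref{app:coin} with $\ds=0$ gives
\begin{equation}\label{eq:first}
\mathfrak r_n(\F)\ge(n^{-1/2}+\da)/20 .
\end{equation}

Now draw $k_1,\dots,k_s$ independently and uniformly from $\{1,\dots,N\}$, and put $\zeta=\sum_j\rho_{jk_j}$. Take $\kappa=\omega=w$ and $\beta=w^2$, where now $w^2=s\log(N)/(16n)\le1/16$. These laws belong to $\mathcal P(\F)$. So does $Q$, which has coefficient $0$. The density \eqref{eq:lr} becomes
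\[
1+w\zeta(X)\{T-(1-w^2)Y\}.
\]
For two independent draws $\zeta,\zeta'$, we have $\E[\zeta(X)\zeta'(X)\mid\zeta,\zeta']=\Lambda/s$, where $\Lambda=\#\{j:k_j=k_j'\}$ is binomial with parameters $(s,1/N)$. The averaged density $L$ of the sample thus satisfies
\[
\E_QL^2\le\E(1+2w^2\Lambda/s)^{2n}\le\E N^{\Lambda/4}\le\exp(sN^{-3/4})\le\exp(n^{-1/2})\le13/9 .
\]
Hence $\E_Q(1\wedge L)=1-\frac12\E_Q|L-1|\ge2/3$. Testing $\beta_0=0$ against $\beta_0=w^2$ as in Appendix~\ref{app:coin}, and using $N^2\ge p/s$, we obtain
\[
\mathfrak r_n(\F)\ge\frac{w^2}2\,\E_Q(1\wedge L)\ge\frac{s\log N}{48n}\ge\frac{s\log(p/s)}{96n}.
\]
Add $96$ times this inequality to $20$ times \eqref{eq:first}, and divide by $116$. \qed

\end{document}
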